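\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Ups}{\boldsymbol{\Upsilon}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}

\begin{document}
\title{Evanescent random walker on undirected networks: Variational principle, optimal lifetime bounds, and limits of budget renewal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
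We study the mortal random walker of Michelitsch and Riascos, whose random budget drops by one unit per step and is renewed on a set of target nodes. Its expected lifetime is known as a matrix formula, to be evaluated for one network at a time. We ask which lifetimes are possible at all when the network is undirected, the departure node is stationary, and the target is hit with a given frequency. We show that the lifetime obeys a variational principle. From it we obtain the exact interval of attainable lifetimes in three settings: budgets with non-increasing hazard on all undirected networks, general budgets on networks with non-negative spectrum, and large budgets with a regular scaling limit on all undirected networks. In the last two settings, the lifetime is confined to the range produced by Poissonian renewal of the budget. This gives necessary and sufficient conditions for a target to be always beneficial or always detrimental. For general budgets on all undirected networks, we locate the largest lifetime within a factor $9/4$. Every attainable value is approached by degree-biased walks on simple graphs. For the forager budgets of the original model, the best undirected network falls short of a directed ring with the same hitting frequency by an unbounded logarithmic factor.
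\end{abstract}

\section*{}
{\bf
An agent that lives on a limited reserve, and refills it at fixed places, depends on the timing of its visits to these places. The theory of restart tells us that the best timing is periodic. A stationary random walker on an undirected network cannot follow an arbitrary schedule, because its steps satisfy detailed balance.
\\[2mm]
This paper works out what that constraint costs. Given the law of the reserve and the mean frequency of refills, we look for the shortest and the longest expected lifetime that an undirected network can produce. We find both in three broad settings, together with networks that come arbitrarily close to them.
}

\section{Introduction}
\label{intro}

Random walkers with a finite lifespan serve as models of foraging, of decaying reactants and of search with limited resources. Their death may be independent of the motion \cite{Yuste}, or it may result from a failure to find food, as in the starving random walk \cite{BenichouRedner}. Wade and Grinfeld \cite{WadeGrinfeld} derived limit laws for a walker on an interval whose energy is replenished at the boundary.

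Michelitsch and Riascos \cite{MR} introduced a network model of this kind, the \emph{mortal random walk} (MRW). The walker carries a random budget, which is drawn anew whenever it hits a target node (t-node). They expressed the propagator and the expected lifetime through defective transition matrices. They also distinguished a forager scenario, a detrimental scenario and a neutral scenario, in which frequent target hits should lengthen the life, shorten it, or leave it unchanged. The neutral case is solved exactly there. The other two are argued heuristically and illustrated by degree-biased walks on a Barab\'asi--Albert graph. How much of this picture holds on other networks was left open.

Budget renewal is a form of stochastic resetting \cite{EvansMajumdar}, so the theory of restart applies. The extreme mean completion times over all restart protocols are those of periodic protocols \cite{Luby,PalReuveni,ChechkinSokolov}, and they can be estimated by simple statistics of the underlying law \cite{StarkovBelan}. Vidmar \cite{Vidmar} characterized the laws whose mean is raised or lowered by every protocol, and by every Poissonian protocol, and showed that the two conditions differ. The Poissonian condition is the Laplace transform ageing property of Klefsj\"o \cite{Klefsjo}. To our knowledge, the periodic bound is the best available network-independent estimate for the MRW. It uses neither the hitting frequency nor the fact that the network is undirected.

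In the present paper we use both, and obtain bounds that cannot be improved. The main results are the exact intervals (\ref{region_dfr}), (\ref{region_psd}) and (\ref{region_large}). The difficulty is that the times between target hits are correlated as soon as there are several t-nodes. We control these correlations by a variational principle for the lifetime.

Several of our tools are classical. The Dirichlet principle, the merging of nodes, and the representation of stationary hitting times as mixtures of exponentials belong to the theory of reversible chains \cite{Keilson,AldousFill}. Our upper bound is in the spirit of the operator Jensen inequality \cite{Davis}. In the detrimental scenario we use a matrix inequality of Mulholland and Smith and of Blakley and Roy \cite{MulhollandSmith,BlakleyRoy}.

The paper is organized as follows. Sect.~\ref{background} fixes the model and recalls the known results. In Sect.~\ref{variational} we derive the variational principle and the bounds that follow from it. Sect.~\ref{attainable} determines the attainable lifetimes and applies the results to the budgets considered in \cite{MR}. Technical steps are carried out in the appendices.

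\section{Background}
\label{background}

\subsection{Markovian walks on undirected networks}

By an \emph{undirected network} we mean a finite irreducible Markov chain $X_t$ whose transition matrix $\W$ and stationary distribution $\pi$ satisfy detailed balance, $\pi_iW_{ij}=\pi_jW_{ji}$. This is a walk on a graph with the symmetric weights $\pi_iW_{ij}$, loops being allowed. The degree-biased walks $W_{ij}\propto A_{ij}K_j^{\alpha}$, with adjacency matrix $A_{ij}$ and degrees $K_j$, are of this type for every $\alpha$ \cite{Fronczak,MR}.

Let $\B$ be a non-empty set of t-nodes. Its \emph{hitting frequency} is $p=\sum_{j\in\B}\pi_j$. We write $\Delta_1\geq1$ for the first hitting time of $\B$ and $\Delta_2,\Delta_3,\ldots$ for the times between later hits, and we call all of them \emph{gaps}. The first hitting matrix, restricted to the target, is
\[
\chi_{ij}(k)=\PP_i[\Delta_1=k,\ X_k=j],\qquad i,j\in\B .
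\]
Vectors on $\B$ carry the scalar product $(\f,\mathbf g)=\sum_{j\in\B}\pi_jf_jg_j$, and $\ee$ is the vector of ones. Reversal of paths shows that $\bchi(k)$ is self-adjoint and that
\beq
\label{reversal}
\PP_\pi[\Delta_1=s,\ X_s=j]=\pi_j\,\PP_j[\Delta_1\geq s],\qquad j\in\B .
\eeq
Put $\gamma(k)=(\ee,\bchi(k)\ee)$. Summing (\ref{reversal}) over $j$ gives $\PP_\pi[\Delta_1=s]=\sum_{k\geq s}\gamma(k)$. Hence
\beq
\label{kac}
\sum_{k}\gamma(k)=p,\qquad \sum_k k\gamma(k)=1,\qquad
\Lambda(t):=\PP_\pi[\Delta_1>t]=\sum_k(k-t)_+\,\gamma(k).
\eeq

Inequalities between self-adjoint matrices are meant in the sense of quadratic forms and are denoted by $\preceq$. If $\mathbf Y$ is self-adjoint with non-negative entries, then
\beq
\label{diag}
\mathbf Y\preceq\mathrm{diag}(\mathbf Y\ee),
\eeq
because the two forms differ by $\frac12\sum_{i,j}\pi_iY_{ij}(f_i-f_j)^2$. In particular $\sum_k\bchi(k)\preceq\one$.

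\subsection{Mortal random walk and restart bounds}
\label{mrw}

At time zero and at every hit, the walker receives an independent copy of a budget $T\in\{1,2,\ldots\}$, independent of the walk. It dies in the first gap that is at least as long as the current budget, $T$ steps after the start of that gap. We write
\[
\psi(t)=\PP[T=t],\qquad\Phi(t)=\PP[T>t],\qquad h_t=\psi(t)/\Phi(t-1),
\]
and use $\av{\cdots}$ for averages. The forager and detrimental scenarios of \cite{MR} correspond to a non-decreasing and a non-increasing hazard $h_t$, respectively.

Throughout we assume $\psi(1)>0$ and $\av T<\infty$, so that the expected lifetime is finite on every network. Any budget meets both conditions once $\Phi(t)$ is replaced by $u^t\Phi(t)$ with $0<u<1$. This replacement turns the expected lifetime into the generating function of the survival probability, to which the results for a fixed budget therefore apply as well.

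In a gap of length $k$, the probability of dying and the mean time spent alive are
\[
D(k)=1-\Phi(k),\qquad M(k)=\av{\min(T,k)}=\sum_{s=0}^{k-1}\Phi(s).
\]
Given the path, the expected lifetime is thus
\beq
\label{pathwise}
V=\sum_{m\geq1}M(\Delta_m)\prod_{l<m}\Phi(\Delta_l).
\eeq
Let $L_i$ be the average of $V$ for departure node $i$. On the target, the vector $\mathbf L=(L_j)_{j\in\B}$ is given by the formula of \cite{MR},
\beq
\label{MRformula}
\mathbf L=(\one-\Ups)^{-1}\bPi,\qquad \Ups=\sum_k\Phi(k)\bchi(k),\qquad\bPi=\sum_kM(k)\bchi(k)\ee .
\eeq
The numbers $D(\Delta_m)\prod_{l<m}\Phi(\Delta_l)$ sum to one. Hence $V$ is a weighted mean of the ratios $M(\Delta_m)/D(\Delta_m)$, which gives the periodic bound of restart theory \cite{Luby,Vidmar},
\beq
\label{restart}
\inf_k\frac{M(k)}{D(k)}\leq L_i\leq\sup_k\frac{M(k)}{D(k)} .
\eeq
For a freely chosen departure node, detailed balance does not improve (\ref{restart}). Indeed, a walker that starts at the light end of a long chain with steeply growing weights moves forward almost deterministically, and t-nodes at every $k$th site imitate the period $k$. We therefore study the lifetime for a stationary departure node,
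\[
L=\sum_i\pi_iL_i .
\]

For a given budget, we call a pair $(p,L)$ \emph{attainable} if it is a limit of pairs produced by undirected networks. Appendix~\ref{app_graphs} establishes three facts.
\begin{itemize}
\item[(i)] Every chain with detailed balance, connected or not, gives an attainable pair.
\item[(ii)] The attainable pairs form a convex set.
\item[(iii)] For every $\alpha$, each attainable pair is a limit of pairs produced by degree-biased walks on connected, non-bipartite simple graphs.
\end{itemize}
Facts (i) and (ii) also hold within the class of chains with non-negative spectrum.

\section{Variational principle for the expected lifetime}
\label{variational}

\subsection{The lifetime as a maximum}

Let $S(k)=\sum_{s=1}^{k-1}M(s)$. \emph{On every undirected network}
\beq
\label{principle}
L=\max_{\f}J(\f),\qquad J(\f)=\sum_kS(k)\gamma(k)+2(\f,\bPi)-\big(\f,(\one-\Ups)\f\big),
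\eeq
\emph{and the maximum is taken at $\f=\mathbf L$.}

To see this, we condition on the first hit and use (\ref{reversal}):
\[
L=\sum_k\gamma(k)\sum_{s=1}^kM(s)+\sum_k\big(\bchi(k)\ee,\mathbf L\big)\sum_{s=1}^k\Phi(s).
\]
The first term is $\sum_kS(k)\gamma(k)+(\ee,\bPi)$. Since $\sum_{s=1}^k\Phi(s)=M(k)-D(k)$, the second term is
\[
\big(\bPi-(\one-\Ups)\ee,\mathbf L\big)=(\bPi,\mathbf L)-(\ee,\bPi),
\]
where we used (\ref{MRformula}) and the self-adjointness of $\Ups$. Therefore
\[
L=\sum_kS(k)\gamma(k)+\big(\bPi,(\one-\Ups)^{-1}\bPi\big).
\]
By (\ref{diag}) we have $\Ups\preceq\Phi(1)\one$, so $\one-\Ups$ is positive definite. Completing the square gives (\ref{principle}).

\subsection{Lower bound from the first passage statistics}
\label{lower}

\emph{Let $\Delta_1$ be the first hitting time for a stationary departure node, independent of $T$. Then}
\beq
\label{lowerbound}
L\geq R[\Lambda]:=\big\langle\min(T,\Delta_1-1)\big\rangle+\frac{\PP[\Delta_1\leq T]^2}{\PP[\Delta_1=T]},
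\eeq
\emph{with equality for a single t-node.}

For the proof we insert the constant vector $\f=y\ee$ into (\ref{principle}):
\beq
\label{constant}
J(y\ee)=\sum_k\gamma(k)\big[S(k)+2yM(k)-y^2D(k)\big].
\eeq
The bracket equals $0$ at $k=0$ and $2y-\psi(1)y^2$ at $k=1$. Its second difference at $k=t\geq1$ is
\beq
\label{kappa}
\kappa_t(y)=\Phi(t-1)-2y\psi(t)+y^2[\psi(t)-\psi(t+1)].
\eeq
So the bracket equals $k[2y-\psi(1)y^2]+\sum_{t\geq1}(k-t)_+\kappa_t(y)$, and (\ref{kac}) yields
\beq
\label{linear}
J(y\ee)=2y-\psi(1)y^2+\sum_{t\geq1}\kappa_t(y)\Lambda(t).
\eeq
Collecting powers of $y$, this reads
\[
J(y\ee)=\av{\min(T,\Delta_1-1)}+2y\,\PP[\Delta_1\leq T]-y^2\,\PP[\Delta_1=T].
\]
Its maximum over $y$ is $R[\Lambda]$. For a single t-node every vector is constant, and equality holds.

Now merge all t-nodes into one, adding the weights of their edges. This leaves $\gamma$, and hence $\Lambda$, unchanged, because $\gamma$ involves the edges at t-nodes only through these sums. The merged network has lifetime $R[\Lambda]$. Thus \emph{merging the t-nodes never lengthens the expected lifetime}, and (\ref{lowerbound}) is the best lower bound in terms of $\Lambda$.

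\subsection{Upper bounds from mixtures of renewal processes}
\label{upper}

Let $g$ be a probability distribution on $\{1,2,\ldots\}$ with finite mean $\mu_g$. Denote the $g$-averages of $S,M,D$ by $S_g,M_g,D_g$, and put
\beq
\label{Lg}
L[g]=\frac1{\mu_g}\max_y\big(S_g+2yM_g-y^2D_g\big)=\frac{1}{\mu_g}\Big(S_g+\frac{M_g^2}{D_g}\Big).
\eeq
By (\ref{constant}), this is the lifetime for a single t-node whose recurrence time has the law $g$.

\emph{Suppose that distributions $g_m$ and matrices $\E_m\succeq0$ satisfy, for all $k$,}
\beq
\label{decomp}
\sum_m\E_m\preceq\one,\qquad\bchi(k)\preceq\sum_mg_m(k)\E_m,\qquad\bchi(k)\ee=\sum_mg_m(k)\E_m\ee .
\eeq
\emph{Then the weights $\nu_m=\mu_{g_m}(\ee,\E_m\ee)$ obey}
\beq
\label{mixture}
\sum_m\nu_m=1,\qquad\sum_m\frac{\nu_m}{\mu_{g_m}}=p,\qquad L\leq\sum_m\nu_mL[g_m].
\eeq

The last relation in (\ref{decomp}) gives $\gamma(k)=\sum_m\nu_mg_m(k)/\mu_{g_m}$, so the two identities follow from (\ref{kac}). Inserting (\ref{decomp}) into (\ref{principle}), we find
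\[
J(\f)\leq\sum_m\Big[S_{g_m}(\ee,\E_m\ee)+2M_{g_m}(\f,\E_m\ee)-D_{g_m}(\f,\E_m\f)\Big].
\]
Since $\E_m\succeq0$, the $m$th term is largest at $\f=(M_{g_m}/D_{g_m})\ee$, where it equals $\nu_mL[g_m]$. This proves (\ref{mixture}).

\section{Attainable lifetimes}
\label{attainable}

\subsection{MRW with a fixed budget}
\label{fixed}

We treat three cases. The first two are solved exactly.

\paragraph{(a) Detrimental scenario on an arbitrary undirected network}
\emph{Let $h_t$ be non-increasing and $0<p<1$. Put}
\[
\lambda_p=\max\Big(0,\frac{1-2p}{1-p}\Big),\qquad\Lambda_p(t)=(1-p)\lambda_p^{\,t-1}\quad(t\geq1),
\]
\emph{with $0^0=1$. Every undirected network with hitting frequency $p$ satisfies}
\beq
\label{region_dfr}
R[\Lambda_p]\ \leq\ L\ \leq\ (1-p)\av T+\frac{p}{\psi(1)},
\eeq
\emph{and every value in this interval is attainable.}

The starting point is that (\ref{kappa}) can be rewritten as
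\beq
\label{kappa_pos}
\kappa_t(y)=\Phi(t-1)(1-h_ty)^2+y^2\,\Phi(t)(h_t-h_{t+1}).
\eeq
Here this is non-negative for every $y$. By (\ref{linear}), $R[\Lambda]$ is therefore non-decreasing in each $\Lambda(t)$.

For the lower bound we use the following inequality \cite{MulhollandSmith,BlakleyRoy}. If $\mathbf Y$ is a symmetric matrix with non-negative entries and $\mathbf v$ is a Euclidean unit vector with non-negative entries, then $\mathbf v^{\top}\mathbf Y^k\mathbf v\geq(\mathbf v^{\top}\mathbf Y\mathbf v)^k$ for all integers $k\geq1$. We take $Y_{ij}=\sqrt{\pi_i/\pi_j}\,W_{ij}$ and $v_i=\sqrt{\pi_i/(1-p)}$ for $i,j\notin\B$. Then
\[
\Lambda(t)=(1-p)\,\mathbf v^{\top}\mathbf Y^{t-1}\mathbf v,\qquad \mathbf v^{\top}\mathbf Y\mathbf v=1-\frac{\PP_\pi[X_1\notin\B,\ X_2\in\B]}{1-p}.
\]
The probability in the numerator is at most $\min(p,1-p)$, so $\mathbf v^{\top}\mathbf Y\mathbf v\geq\lambda_p$. Hence $\Lambda\geq\Lambda_p$ and $L\geq R[\Lambda]\geq R[\Lambda_p]$. Equality holds on the two-node network with $\pi=(p,1-p)$ and weight $\min(p,1-p)$ between the nodes.

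For the upper bound we take $\E_k=\mathrm{diag}(\bchi(k)\ee)$ and the point masses $g_k=\delta_k$. By (\ref{diag}), they satisfy (\ref{decomp}). For $\delta_k$ we have $\Lambda(t)=(1-t/k)_+\leq1-1/k$ when $t\geq1$. Moreover, (\ref{kappa}) gives $\sum_t\kappa_t(y)=\av T-2y+\psi(1)y^2$. It follows from (\ref{linear}) that
\[
L[\delta_k]\leq\max_y\Big[\frac{2y-\psi(1)y^2}{k}+\Big(1-\frac1k\Big)\av T\Big]=\frac1{k\psi(1)}+\Big(1-\frac1k\Big)\av T .
\]
Averaging with (\ref{mixture}) gives the right-hand side of (\ref{region_dfr}). This value belongs to two disconnected nodes with $\pi=(p,1-p)$, the first of which is the target. The intermediate values are attainable by convexity.

\paragraph{(b) Arbitrary budget on a network with non-negative spectrum}
This class contains the lazy walks $(\one+\W)/2$, the two-step walks $\W^2$, and continuous-time walks on undirected networks observed at integer times.

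Our reference is Poissonian renewal, which in discrete time means an independent hit with probability $r$ at each step. The gap law is $g(k)=r(1-r)^{k-1}$, for which
\[
D_g=\av{(1-r)^{T-1}},\qquad rM_g=1-\av{(1-r)^T},\qquad rS_g=(1-r)M_g .
\]
Since $(1-r)D_g+rM_g=1$, we obtain $L[g]=M_g/D_g$, the known mean under geometric restart \cite{FlynnPilyugin}. We define
\beq
\label{poisson}
L_P(r)=\frac{1-\av{(1-r)^T}}{c(r)},\qquad c(r)=r\av{(1-r)^{T-1}} .
\eeq
Both functions are continuous on $[0,1]$, with $L_P(0)=\av T$ and $L_P(1)=1/\psi(1)$. For a probability measure $\nu$ on $[0,1]$, let
\beq
\label{UR}
U(\nu)=\int L_P\,\dd\nu,\qquad R(\nu)=U(\nu)-\min_y\int c\,(L_P-y)^2\,\dd\nu .
\eeq
The minimizing $y$ can be taken in the range of $L_P$. Hence $U$ and $R$ are continuous under weak convergence of $\nu$.

\emph{If $\W$ has no negative eigenvalue, there is a probability measure $\nu$ on $(0,1]$ such that}
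\beq
\label{sandwich}
\Lambda(t)=\int(1-r)^t\,\dd\nu,\qquad \int r\,\dd\nu=p,\qquad R(\nu)\leq L\leq U(\nu).
\eeq
\emph{Within this class, the lifetimes attainable at hitting frequency $p$ form exactly the interval}
\beq
\label{region_psd}
\Big[\ \min_{\int r\,\dd\nu=p}R(\nu),\ \ \max_{\int r\,\dd\nu=p}U(\nu)\ \Big].
\eeq
The upper end is the concave envelope of $L_P$ at $p$.

To prove (\ref{sandwich}), extend the scalar product to all nodes and let $\bTh$ be the projector on $\B$. The matrix $\W$ has a self-adjoint square root, and
\[
\bchi(k)=\bTh\W[(\one-\bTh)\W]^{k-1}\bTh=\bTh\W^{1/2}\,\boldsymbol\Gamma^{k-1}\,\W^{1/2}\bTh,\qquad\boldsymbol\Gamma=\W^{1/2}(\one-\bTh)\W^{1/2}.
\]
The matrix $\boldsymbol\Gamma\succeq0$ has the same eigenvalues as $\W(\one-\bTh)$, whose spectral radius is less than one by irreducibility. We write them as $1-r_m$ with $r_m\in(0,1]$, and denote the eigenprojectors by $\mathbf P_m$. Then
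\[
\bchi(k)=\sum_mr_m(1-r_m)^{k-1}\E_m,\qquad\E_m=r_m^{-1}\,\bTh\W^{1/2}\mathbf P_m\W^{1/2}\bTh\succeq0,
\]
and $\sum_m\E_m=\sum_k\bchi(k)\preceq\one$. Thus (\ref{decomp}) holds with geometric gap laws. For $\nu=\sum_m\nu_m\delta_{r_m}$, relations (\ref{kac}) and (\ref{mixture}) give the formula for $\Lambda$, the mean $p$, and $L\leq U(\nu)$. Completing the square in (\ref{constant}) for each $m$ gives
\[
J(y\ee)=\int\big[L_P-c\,(L_P-y)^2\big]\,\dd\nu .
\]
Hence $R[\Lambda]=R(\nu)$, and (\ref{lowerbound}) completes the proof of (\ref{sandwich}).

For attainability, let $\nu$ be supported on finitely many points $r_m\in(0,1)$. For each $m$ take the two-node chain whose rows are both $(r_m,1-r_m)$, with the first node as target. Its eigenvalues are $1$ and $0$. The disjoint union of these chains, with masses $\nu_m$, has lifetime $U(\nu)$. Merging its t-nodes gives lifetime $R(\nu)$. The spectrum stays non-negative, since merging restricts the quadratic form of $\W$ to vectors that are constant on $\B$. Such measures $\nu$ are weakly dense, so continuity and convexity yield all of (\ref{region_psd}).

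Let us draw a consequence. Put $y_0=\min_rL_P(r)$. Since $cL_P\leq1$, we have
\[
L_P-c\,(L_P-y_0)^2-y_0=(L_P-y_0)\big[1-c\,(L_P-y_0)\big]\geq0 .
\]
Thus $R(\nu)\geq y_0$, and on every network of this class
\beq
\label{barrier}
\min_rL_P(r)\leq L\leq\max_rL_P(r).
\eeq
Both ends are attainable. Without a target the lifetime is $\av T$. Comparing it with (\ref{poisson}), we conclude that \emph{$L\geq\av T$ holds for all targets on all networks with non-negative spectrum if and only if}
\beq
\label{classL}
\av{z^T}\leq\frac{z}{z+(1-z)\av T}\qquad\text{for all }z\in[0,1].
\eeq
\emph{Likewise, $L\leq\av T$ always holds if and only if the reverse inequality holds for all $z$.} The right-hand side is the generating function of a geometric law, so (\ref{classL}) is the discrete form of Klefsj\"o's condition \cite{Klefsjo}. It does not require a monotone hazard.

\paragraph{(c) Arbitrary budget on an arbitrary undirected network}
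For $0<x\leq1/2$, let $L_2(x)=L[g]$ for the gap law $g(2k)=2x(1-2x)^{k-1}$, $k\geq1$. This law belongs to a weighted path of three nodes with the target at one end and hitting frequency $x$. As $x\to0$ the lifetime tends to $L_2(0):=\av T$. Let $U_2$ be the smallest concave function on $[0,1]$ with $U_2\geq L_2$ on $[0,1/2]$ and $U_2(1)\geq1/\psi(1)$.

\emph{The pair $(p,U_2(p))$ is attainable, and every undirected network satisfies}
\beq
\label{ninefourths}
L\leq\tfrac94\,U_2(p).
\eeq
Attainability follows from convexity, because a network consisting only of t-nodes gives the pair $(1,1/\psi(1))$. The inequality is proved in Appendix~\ref{app_pairs}.

\subsection{MRW with a large budget}
\label{large}

For large budgets the spectral condition of case (b) can be removed without any loss. Let $T=\lceil n\tau\rceil$ with $n\to\infty$. We assume that $\tau>0$ has a finite mean and a continuous distribution function $F$ with
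\beq
\label{regular}
\lim_{x\downarrow0}F(x)/x=a\in(0,\infty).
\eeq
The counterparts of (\ref{poisson}) are
\[
\ell(\rho)=\frac{1-\av{\ex^{-\rho\tau}}}{C(\rho)},\qquad C(\rho)=\rho\av{\ex^{-\rho\tau}}=\rho^2\int_0^\infty\ex^{-\rho x}F(x)\,\dd x .
\]
They are continuous on $[0,\infty]$, with $\ell(0)=\av\tau$, $C(0)=0$, $\ell(\infty)=1/a$ and $C(\infty)=a$. For probability measures $\nu$ on $[0,\infty]$, define $U_\infty(\nu)$ and $R_\infty(\nu)$ by (\ref{UR}) with $\ell,C$ in place of $L_P,c$.

\emph{Fix $\omega\in[0,\infty]$, and consider all sequences of undirected networks and targets with $np\to\omega$. The limit points of $L/n$ form exactly the interval}
\beq
\label{region_large}
\Big[\ \min_{\int\rho\,\dd\nu\leq\omega}R_\infty(\nu),\ \ \max_{\int\rho\,\dd\nu\leq\omega}U_\infty(\nu)\ \Big].
\eeq
\emph{For every $\alpha$, each of these points is a limit along degree-biased walks on simple graphs.} No assumption is made on the size, the degrees or the mixing time of the networks.

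We use two facts from the appendices. By Appendix~\ref{app_lazy}, $L/n$ differs by $o(1)$, uniformly over all networks and targets, from $L'/(2n)$. Here $L'$ is the lifetime of the lazy walk $(\one+\W)/2$ with budget $\lceil2n\tau\rceil$. By Appendix~\ref{app_limit},
\beq
\label{uniform}
\sup_{r\in[0,1]}\Big(\big|L_P(r)/n-\ell(nr)\big|+\big|n\,c(r)-C(nr)\big|\Big)\to0 .
\eeq
Consequently, if the law of $nr$ under $\nu_n$ converges weakly to $\nu$ on $[0,\infty]$, then $U(\nu_n)/n\to U_\infty(\nu)$ and $R(\nu_n)/n\to R_\infty(\nu)$.

Take a sequence of networks along which $L/n$ converges. The lazy walks $X'$ have the same $p$ and a non-negative spectrum, so (\ref{sandwich}) provides measures $\nu_n$. Along a subsequence, the law of $\rho=2nr$ converges to some $\nu$. The limit of $L/n$ then lies in $[R_\infty(\nu),U_\infty(\nu)]$.

It remains to check the constraint when $\omega<\infty$. The mean $2np$ of $\rho$ is bounded, so $\nu$ has no mass at infinity. By (\ref{sandwich}) and laziness,
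\[
\int r(1-r)\,\dd\nu_n=\PP_\pi[X'_1\notin\B,\ X'_2\in\B]\leq p/2 .
\]
So the mean of $\rho\,(1-\rho/2n)$ is at most $np$. This non-negative function tends to $\rho$ locally uniformly, which gives $\int\rho\,\dd\nu\leq\omega$.

Conversely, let $\int\rho\,\dd\nu\leq\omega$. Let $\nu_n$ be the law of $\min(\rho/n,1)$, mixed with weight $\epsilon_n$ on $r=1$. We choose $\epsilon_n=(\omega-\int\rho\,\dd\nu)/n$ if $\omega<\infty$, and $\epsilon_n=n^{-1/2}$ otherwise. Then $n\int r\,\dd\nu_n\to\omega$, and the law of $nr$ tends to $\nu$. By (\ref{region_psd}) and fact (iii) of Sect.~\ref{mrw}, every point of $[R_\infty(\nu),U_\infty(\nu)]$ is a limit of the required kind. The admissible measures form a compact convex set, on which both endpoints are continuous. The union of these intervals is therefore (\ref{region_large}).

The argument leading to (\ref{barrier}) also applies to $R_\infty$. Hence, \emph{over all undirected networks and targets, the limit points of $L/n$ fill exactly $[\min\ell,\max\ell]$}. In particular, they are all at least $\av\tau$ if and only if $\av{\ex^{-\rho\tau}}\leq1/(1+\rho\av\tau)$ for all $\rho\geq0$. They are all at most $\av\tau$ if and only if the reverse inequality holds for all $\rho$.

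\subsection{Generic example}
\label{example}

The budgets explored in \cite{MR} are
\[
\Phi(t)=Q_1^t\quad(t\leq t_0),\qquad\Phi(t)=Q_1^{t_0}Q_2^{\,t-t_0}\quad(t>t_0),
\]
and we take $Q_1,Q_2\in(0,1)$. For $Q_2\geq Q_1$ the hazard is non-increasing, and (\ref{region_dfr}) gives the exact interval for every $t_0$.

For the forager scenario we put $t_0=n$, $Q_1=\ex^{-a/n}$ and $Q_2=\ex^{-b/n}$ with $b>a$. Then $T=\lceil n\tau\rceil$, where $\tau$ has hazard $a$ on $[0,1]$ and hazard $b$ afterwards. The Laplace transform of $1-F$ is the sum of
\[
I_1=\frac{1-\ex^{-(\rho+a)}}{\rho+a},\qquad I_2=\frac{\ex^{-(\rho+a)}}{\rho+b},
\]
which come from $[0,1]$ and $[1,\infty)$. Also $\av{\ex^{-\rho\tau}}=aI_1+bI_2$. Therefore
\beq
\label{twoslope}
\frac1{\ell(\rho)}=a+(b-a)\,\theta(\rho),\qquad\theta=\frac{I_2}{I_1+I_2}=\frac{\rho+a}{\rho+a+(\rho+b)(\ex^{\rho+a}-1)} .
\eeq
The ratio $I_2/I_1$ decreases with $\rho$, since $\ex^\rho I_2$ decreases and $\ex^\rho I_1$ increases. So $\ell$ increases from $\av\tau$ to $1/a$. The lower end of (\ref{region_large}) is $\av\tau$ for every $\omega$, as $\nu=\delta_0$ is admissible.

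\paragraph{Discussion}
Consider $\omega=1$, that is, one hit per $t_0$ steps on average. Let $n\to\infty$ first, and then $a\to0$ at fixed $b$. The rescaled lifetime $L/n$ behaves as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Source of the target hits & $L/n$, to leading order\\
\hline
worst undirected network & $1+1/b$\\
independent hits & $\ex-1+\ex/b$\\
best undirected network & $1/[a\ln(1/a)]$\\
directed ring & $1/a$\\
\hline
\end{tabular}
\end{center}
The first two rows are $\ell(0)$ and $\ell(1)$. In the last row the ring has $n$ nodes and one t-node. No gap exceeds $t_0$, so $L=1/(1-Q_1)$, which is the upper end of (\ref{restart}).

For the third row, fix $\delta\in(0,1)$ and put $\rho_\pm=(1\pm\delta)\ln(1/a)$. By (\ref{twoslope}) we have $\ell(\rho_-)=O(a^{\delta-1})$ and $a\,\ell(\rho_+)\to1$. If $\int\rho\,\dd\nu\leq1$, then $\nu$ has mass at most $1/\rho_-$ above $\rho_-$. Hence
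\[
U_\infty(\nu)\leq\ell(\rho_-)+\frac1{a\rho_-}.
\]
On the other hand, the measure with mass $1/\rho_+$ at $\rho_+$ and the rest at $0$ is admissible, and it gives $U_\infty\geq\ell(\rho_+)/\rho_+$. Letting $\delta\to0$ proves the entry.

All four rows have the same budget and the same hitting frequency. In the forager scenario, the frequency alone therefore guarantees no gain at leading order, while a suitable network gains an unbounded factor over independent hits. The periodic bound (\ref{restart}) exceeds the true optimum over undirected networks by the unbounded factor $\ln(1/a)$.

\section{Conclusions and future directions}

On an undirected network, the expected lifetime of the MRW with a stationary departure node is the maximum of a quadratic functional. Constant trial vectors give a lower bound in terms of the first hitting time. Positive decompositions of the first hitting matrix give upper bounds in terms of renewal processes. Together they determine all lifetimes compatible with a given hitting frequency in the detrimental scenario, on networks with non-negative spectrum, and for large budgets. In the last two settings, conditions on the generating function or Laplace transform of the budget decide exactly whether a target is always beneficial or always detrimental.
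\\[2mm]
One case is not solved exactly here: a fixed budget with a general hazard, on networks with negative eigenvalues. There we have the lower bound (\ref{lowerbound}), and we know the largest lifetime up to the factor $9/4$. An exact answer would seem to require a description of the sequences $\mathbf v^{\top}\mathbf Y^k\mathbf v$ generated by non-negative vectors and symmetric non-negative matrices, which obey delicate inequalities \cite{Saglam}.
\\[2mm]
The networks that approach our upper bounds generally consist of weakly coupled modules. It would be useful to know how the intervals shrink under a bound on the mixing time. It is also natural to ask how much entropy production a directed network needs in order to exceed the undirected optimum by a given factor.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section{Appendix and supplementary materials}

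\subsection{Realization by regular simple graphs}
\label{app_graphs}

Let $\widetilde\W=\W(\one-\bTh)$, with $\bTh$ the projector on $\B$. For any stochastic matrix $\W$, conditioning on successive hits gives \cite{MR}
\[
L_i=\sum_j\Big[\sum_{m\geq0}\Big(\sum_{k\geq1}\Phi(k)\widetilde\W^{k-1}\W\bTh\Big)^m\sum_{t\geq0}\Phi(t)\widetilde\W^t\Big]_{ij}.
\]
These series converge uniformly in $\W$, because $\sum_t\Phi(t)<\infty$ and the matrix in parentheses has row sums at most $\Phi(1)<1$. Hence $L$ is continuous in $(\pi,\W)$.

Suppose that $\W$ satisfies detailed balance with respect to a positive $\pi$. The same is true of the matrix with entries $(1-\epsilon)W_{ij}+\epsilon\pi_j$. This matrix is strictly positive, and it has a non-negative spectrum if $\W$ has. Letting $\epsilon\to0$ proves (i). The disjoint union of two networks with masses $s$ and $1-s$ gives the corresponding convex combination of their pairs $(p,L)$. This proves (ii).

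For (iii), continuity allows us to assume that all weights $\pi_iW_{ij}$ are positive and rational. Choose an integer $K$ such that all $KW_{ij}$ are integers at least $2$. Choose integers $n_i>K$ that are proportional to $\pi_i$ and divisible by $KW_{ii}+1$. Replace node $i$ by a class of $n_i$ nodes, and partition this class into cliques of size $KW_{ii}+1$.

For $i<j$, join node $s\in\{0,\ldots,n_i-1\}$ of class $i$ to the nodes of class $j$ with labels
\[
sKW_{ij},\ sKW_{ij}+1,\ \ldots,\ (s+1)KW_{ij}-1\pmod{n_j}.
\]
Since $n_iW_{ij}=n_jW_{ji}$, each node of class $j$ receives $KW_{ji}$ of these edges. The resulting graph is simple and $K$-regular, so the degree bias has no effect. The class of the walker performs the Markov chain $\W$.

Keep one connected component, and let the target consist of the classes in $\B$. The component contains a triangle, so it is not bipartite. Its stationary distribution projects to a stationary distribution of $\W$, which must be $\pi$. It therefore has the same $p$ and $L$.

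\subsection{Pairing of gaps and proof of (\ref{ninefourths})}
\label{app_pairs}

Let $u+vx$ be any affine function that lies above $\frac94U_2(x)$ on $[0,1]$. It suffices to show that $L\leq u+vp$. Note that $u\geq\av T$ and $u+v\geq1/\psi(1)$.

Put $\hat\bchi(1)=\mathrm{diag}(\bchi(1)\ee)$ and $\hat\bchi(k)=\bchi(k)$ for $k\geq2$. By (\ref{diag}) we have $\bchi(1)\preceq\hat\bchi(1)$ and $\sum_k\hat\bchi(k)\preceq\one$. With $\f=\mathbf L$, relations (\ref{principle}) and (\ref{kac}) give
\beq
\label{pairs}
L-u-vp\leq\sum_k\Big\{[S(k)-uk-v](\ee,\hat\bchi(k)\ee)+2M(k)(\f,\hat\bchi(k)\ee)-D(k)(\f,\hat\bchi(k)\f)\Big\}.
\eeq
Since $\hat\bchi(1)\succeq0$, the term $k=1$ is at most $\gamma(1)[1/\psi(1)-u-v]\leq0$.

All scalar products in (\ref{pairs}) are non-negative, because $\f$ has non-negative entries. The functions $M$ and $D$ are non-decreasing. The function $S(k)-uk$ is non-increasing, as $S(k+1)-S(k)=M(k)\leq\av T\leq u$. For $k\in\{2l,2l+1\}$ with $l\geq1$, we may thus replace the three coefficients by
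\[
S(2l)-2lu-v,\qquad 2M(2l+1),\qquad -D(2l).
\]

Let $\mathbf Q$ be the restriction of $\W$ to the nodes outside $\B$. It is self-adjoint, with eigenvalues $\lambda_m\in(-1,1)$ and eigenprojectors $\mathbf P_m$. The two off-diagonal blocks of $\W$ are adjoint to each other. Denoting by $\mathbf G$ the block of steps into $\B$, we have $\bchi(k)=\mathbf G^*\mathbf Q^{k-2}\mathbf G$ for $k\geq2$. Hence, with $z_m=\lambda_m^2$,
\[
\bchi(2l)+\bchi(2l+1)=\sum_m(1-z_m)z_m^{\,l-1}\E_m,\qquad\E_m=\frac{\mathbf G^*\mathbf P_m\mathbf G}{1-\lambda_m}\succeq0 .
\]
The law $g_m(2l)=(1-z_m)z_m^{\,l-1}$ is that of case (c) with $x_m=(1-z_m)/2$, and its mean is $1/x_m$. Let $M_m^+$ be the $g_m$-average of $M(k+1)$. We have
\[
M_m^+-M_{g_m}=(1-z_m)\sum_lz_m^{\,l-1}\Phi(2l),\qquad M_{g_m}=\sum_lz_m^{\,l-1}\big[\Phi(2l-2)+\Phi(2l-1)\big].
\]
Since $\Phi$ is non-increasing, $M_m^+\leq(1+x_m)M_{g_m}\leq\frac32M_{g_m}$. Maximizing over $\f$ for each $m$, as in Sect.~\ref{upper}, bounds the right-hand side of (\ref{pairs}) by
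\[
\sum_m(\ee,\E_m\ee)\Big[S_{g_m}+\frac{(M_m^+)^2}{D_{g_m}}-\frac u{x_m}-v\Big]\leq\sum_m\frac{(\ee,\E_m\ee)}{x_m}\Big[\tfrac94L_2(x_m)-u-vx_m\Big]\leq0 .
\]

\subsection{Uniform comparison with the lazy walk}
\label{app_lazy}

In this appendix $M$ and $D$ refer to the budget $\lceil n\tau\rceil$, so that $D(k)=F(k/n)$. By (\ref{regular}) we can write $F(x)=ax[1+\eta(x)]$, where $\eta$ is bounded and $\eta(x)\to0$ as $x\to0$. Moreover, $F(x)/\min(x,1)$ is bounded away from zero, and $M(k)\leq\min(k,n\av\tau+1)$. So there is a constant $c_0$, depending only on $F$, with
\beq
\label{ratio}
M(k)\leq c_0\,n\,D(k)\qquad\text{for all }k,n .
\eeq

We build the lazy walk from the path of $X$ by holding each position for an independent time $\xi$, with $\PP[\xi=j]=2^{-j}$ for $j\geq1$. A gap of length $k$ becomes a block whose duration $Z$ is a sum of $k$ holding times. Thus $\av Z=2k$ and $\av{Z^2}\leq6k^2$.

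The block consists of $H$ gaps of length one, followed by one gap of length $Z-H$. If the block starts on a t-node, $H+1$ is its first holding time. Otherwise $H=0$, which can happen only for the first block. Each block starts with a fresh budget $\lceil2n\tau\rceil$, and the blocks are independent given $X$.

Let $D'(k)$ be the probability of dying in the block, and $M'(k)$ the mean time spent alive in it. With $\delta=F(1/2n)$,
\[
D'(k)=1-\Big\langle(1-\delta)^H\Big[1-F\Big(\frac{Z-H}{2n}\Big)\Big]\Big\rangle .
\]
We claim that, for both kinds of block,
\beq
\label{blocks}
\epsilon_n:=\sup_k\max\Big(\Big|\frac{D'(k)}{D(k)}-1\Big|,\ \Big|\frac{M'(k)}{2M(k)}-1\Big|\Big)\to0 .
\eeq
By compactness, it is enough to check this along sequences $k=k_n$ with $k/n\to x\in[0,\infty]$.

If $x>0$, then $(Z-H)/2k\to1$ and $(1-\delta)^H\to1$ in probability. By continuity of $F$, both $D'(k)$ and $D(k)$ tend to $F(x)>0$. The unit gaps contribute at most $\av H\leq1$ to $M'(k)$. By bounded convergence, both $M'(k)/2n$ and $M(k)/n$ tend to $\int_0^x(1-F)>0$.

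If $x=0$, let $Y=\delta H+F((Z-H)/2n)$. The Bonferroni inequalities give
\[
\av Y-\av{Y^2}\leq D'(k)\leq\av Y,
\]
and $\av{Y^2}=O(k^2/n^2)$. The variables $Z/k$ are uniformly integrable, and $Z/n\to0$ in probability. Hence $\av Y=(ak/n)[1+o(1)]$, and $D'(k)/D(k)\to1$. By the Cauchy--Schwarz inequality,
\[
0\leq2k-M'(k)\leq\big[\av{Z^2}D'(k)\big]^{1/2}=o(k),
\]
while $M(k)/k\to1$. This proves (\ref{blocks}).

Now fix the path of $X$. Let $V_m$ be the expected remaining lifetime at the start of the $m$th gap. Let $2V'_m$ be the same quantity for the $m$th block of the lazy walk. With all functions evaluated at $\Delta_m$,
\[
V'_m-V_m=\big(\tfrac12M'-M\big)+(D-D')V'_{m+1}+(1-D)(V'_{m+1}-V_{m+1}).
\]
Once $\epsilon_n\leq1/3$, relation (\ref{ratio}) and the argument leading to (\ref{restart}) give $V_m\leq c_0n$ and $V'_m\leq2c_0n$. It follows that
\[
|V'_m-V_m|\leq3c_0n\epsilon_n\,D+(1-D)\,|V'_{m+1}-V_{m+1}| .
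\]
Iteration yields $|V'_1-V_1|\leq3c_0n\epsilon_n$. Both walks have the stationary distribution $\pi$, so averaging over the path gives
\[
\Big|\frac{L'}{2n}-\frac Ln\Big|\leq3c_0\epsilon_n ,
\]
where the right-hand side depends only on $F$ and $n$.

\subsection{Scaling limit of Poissonian renewal}
\label{app_limit}

The functions $\ell$ and $C$ are continuous on the compact set $[0,\infty]$. To prove (\ref{uniform}), it therefore suffices to show that $nr_n\to\rho$ implies $L_P(r_n)/n\to\ell(\rho)$ and $n\,c(r_n)\to C(\rho)$.

For $0<\rho<\infty$, we have $(1-r_n)^T\to\ex^{-\rho\tau}$. Both limits follow from (\ref{poisson}) by bounded convergence.

For $\rho=0$, we have $n\,c(r_n)\leq nr_n\to0$. Dominated convergence gives
\[
\frac{L_P(r_n)}n=\frac{\big\langle\sum_{s<T}(1-r_n)^s\big\rangle}{n\av{(1-r_n)^{T-1}}}\to\av\tau .
\]

For $\rho=\infty$, let $\Delta$ be geometric with parameter $r_n$. Then $r_n\Delta$ has mean one and second moment at most two, and $\Delta/n\to0$ in probability. With $\eta$ as in Appendix~\ref{app_lazy},
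\[
n\,c(r_n)=nr_n\av{F(\Delta/n)}=a\big\langle r_n\Delta\,[1+\eta(\Delta/n)]\big\rangle\to a .
\]
Finally $c(r_n)L_P(r_n)=1-\av{(1-r_n)^T}\to1$, so $L_P(r_n)/n\to1/a$.

\end{document}
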